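\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}


\begin{document}

\title{The sharp remainder in the Weyl formula for interior transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the counting function of the interior transmission eigenvalues in a smooth bounded domain of $\mathbb R^d$ equals $\alpha t^{d/2}+O(t^{(d-1)/2})$. The result covers parameter-elliptic anisotropic problems and the isotropic problem, and it needs no assumption on billiard trajectories. We also find the second term for the Riesz means, which shows that the order of the remainder cannot be improved in general.
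\end{abstract}

\section{Interior transmission eigenvalues.}

Consider a bounded domain $\mathcal O\subset\mathbb R^d$, $d\ge2$, with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$. For $j=1,2$, let $A_j(x)$ be real symmetric positive definite matrices and $n_j(x)$ positive functions, all smooth on $\overline{\mathcal O}$. Put
\[
P_j=-n_j^{-1}\nabla\cdot A_j\nabla,\qquad \partial_j=\nu\cdot A_j\nabla .
\]
The number of Dirichlet, or of Neumann, eigenvalues of $P_j$ in $[0,t]$ is
\begin{equation}\label{weyl}
\alpha_jt^{d/2}+O(t^{(d-1)/2}),\qquad
\alpha_j=\frac{\omega_d}{(2\pi)^d}\int_{\mathcal O}\frac{n_j^{d/2}}{(\det A_j)^{1/2}}\,dx,
\end{equation}
with $\omega_d$ the volume of the unit ball, see \cite[Chapter 1]{SV}. Our aim is to obtain the same remainder for the non-self-adjoint problem
\begin{equation}\label{ite}
P_1u_1=\lambda u_1,\quad P_2u_2=\lambda u_2\quad\text{in }\mathcal O,\qquad
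u_1=u_2,\quad \partial_1u_1=\partial_2u_2\quad\text{on }\Gamma .
\end{equation}

Let $\mathcal A$ be the operator $P_1\oplus P_2$ in $L^2(\mathcal O)^2$, defined on the pairs with $u_j,P_ju_j\in L^2$ that satisfy the boundary conditions in (\ref{ite}). The traces of such functions exist as distributions. The eigenvalues of $\mathcal A$ are the \textit{interior transmission eigenvalues} (ITE). We count them with algebraic multiplicity. Their role in scattering theory is surveyed in \cite{CV}.

For $(x,\xi)\in T^*\Gamma$ put
\[
m_j=n_j\,\nu\cdot A_j\nu,\qquad q_j=(\nu\cdot A_j\nu)(\xi\cdot A_j\xi)-(\nu\cdot A_j\xi)^2,
\]
and let $m=m_1-m_2$, $q=q_1-q_2$.

\begin{assumption}\label{ass}
The function $m$ has no zeros on $\Gamma$, and one of the following holds:

{\rm (a)} $q(x,\xi)\ne0$ for all $x\in\Gamma$, $\xi\ne0$;

{\rm (b)} $A_1-A_2$ vanishes on $\Gamma$ together with its first derivatives.
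\end{assumption}

In case (a) the problem is parameter-elliptic off the real axis, and the domain of $\mathcal A$ lies in $H^2(\mathcal O)^2$. For $A_1=I$, $n_1=1$ and $d=2,3$, this case is exactly the hypothesis of Lakshtanov and Vainberg \cite[Theorem 1.2]{LV}, see also \cite{LV4}. Case (b) contains the isotropic problem $A_1=A_2=I$ with $n_1\neq n_2$ on $\Gamma$, which is not elliptic.

The leading term $(\alpha_1+\alpha_2)t^{d/2}$ was found for the anisotropic problem in \cite[Theorem 2.1]{LV}, and for the isotropic one by Faierman \cite{Fai} and Robbiano \cite{Rob}. Coefficients of low regularity are treated in \cite{NN,FN}, and the ball with a constant index in \cite{PS}. Theorem 2.5 of \cite{LV} states a one-sided bound $Ct^{(d-1)/2}$ for the remainder, under three further assumptions on the Hamiltonians and on the branching billiard flow. Its proof compares each eigenvalue of a compact operator with the singular number of the same index, which is not valid in general; a gap is also noted in \cite[Section 1]{PV}.

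The best two-sided estimates that we know for general domains concern scalar coefficients $A_j=c_jI$. Using the eigenvalue-free regions of \cite{V1}, Petkov and Vodev \cite{PV} obtained the remainder $O_\epsilon(t^{(d-\kappa)/2+\epsilon})$, with $\kappa=2/5$ in case (a) and $\kappa=1/2$ in case (b) and in some subcases of (a). Vodev \cite{V2} reached $O_\epsilon(t^{(d-1)/2+\epsilon})$ in three situations: the isotropic problem; $q/m<0$; and $q/m>0$ with $n_1/c_1\ne n_2/c_2$ on $\Gamma$. He posed the removal of $\epsilon$ as an open problem \cite[Section 2]{V2}. We remove it in all the cases of Assumption \ref{ass}, including those with matrix coefficients and those where only $\kappa=2/5$ was known.

\section{Weyl asymptotics with the sharp remainder.}

Fix a sufficiently large $\lambda_0$. Let $N^+(t)$ and $N^-(t)$ count the ITE with $\lambda_0<|\lambda|\le t$ in the half-planes $\Re\lambda\ge0$ and $\Re\lambda<0$, and let $N=N^++N^-$. (A disc has to be excluded only in case (b), where $\lambda=0$ may have infinite multiplicity.) Put
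\[
\alpha=\alpha_1+\alpha_2,\qquad \beta^\pm=(2\pi)^{1-d}\vol\{(x,\xi)\in T^*\Gamma:\ 0<\pm q/m<1\}.
\]

\begin{theorem}\label{main}
Under Assumption \ref{ass} the following statements hold.

1) The spectrum of $\mathcal A$ in $|\lambda|\geq\lambda_0$ consists of isolated eigenvalues of finite multiplicity, and they satisfy $|\Im\lambda|\le C|\lambda|^{3/4}$.

2) As $t\to\infty$,
\[
N^+(t)=\alpha t^{d/2}+O(t^{(d-1)/2}),\qquad N(t)=\alpha t^{d/2}+O(t^{(d-1)/2}).
\]

3) $N^-(t)=\beta^-t^{(d-1)/2}+o(t^{(d-1)/2})$.
\end{theorem}

\textbf{Remark.} Part 2) is the main result. It contains the inequality of \cite[Theorem 2.5]{LV} and the matching lower bound, without the three further assumptions. In the three situations treated in \cite{V2}, the eigenvalue-free regions found there are larger than the one in part 1).

\medskip
The second term exists after averaging. Taking square roots of negative numbers on $i\mathbb R_+$, define
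\[
\phi(s,x,\xi)=\frac1\pi\arg\left(\sqrt{q_1-sm_1}+\sqrt{q_2-sm_2}\right)\in[0,\tfrac12],
\]
\[
\beta_0=(2\pi)^{1-d}\int_{T^*\Gamma}\phi(1,x,\xi)\,dx\,d\xi,\qquad \beta_j=(2\pi)^{1-d}\vol\{q_j<m_j\},\quad j=1,2.
\]

\begin{theorem}\label{riesz}
Under Assumption \ref{ass}, for every $\kappa>0$,
\[
\int_0^t\Big(1-\frac st\Big)^\kappa dN^+(s)=c_{\kappa,d}\,\alpha\, t^{d/2}+c_{\kappa,d-1}\,\beta\, t^{(d-1)/2}+o(t^{(d-1)/2}),
\]
where $c_{\kappa,k}=\kappa\int_0^1(1-s)^{\kappa-1}s^{k/2}ds$ and $\beta=\beta^+-\beta_0-\frac14(\beta_1+\beta_2)$.
\end{theorem}

\textbf{Remark.} If $\beta\neq0$, then $N^+(t)-\alpha t^{d/2}$ is not $o(t^{(d-1)/2})$. We have $\beta<0$ whenever $q/m\le0$, in particular for every isotropic problem. We do not claim two-term asymptotics for $N^+$ without averaging.

\medskip
The proofs compare $\mathcal A$ with three self-adjoint operators. The first is the Dirichlet realization $G$ of $P_1\oplus P_2$ in $L^2(n_1dx)\oplus L^2(n_2dx)$. The second is the realization $\mathcal A_0$ with the conditions $u_1=u_2$, $\partial_1u_1+\partial_2u_2=0$. Its form domain lies between the Dirichlet and Neumann ones, so (\ref{weyl}) gives
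\begin{equation}\label{weyl0}
N_G(t)=\alpha t^{d/2}+O(t^{(d-1)/2}),\qquad N_{\mathcal A_0}(t)=\alpha t^{d/2}+O(t^{(d-1)/2}).
\end{equation}
The third is an operator $B$ on $\Gamma$ with principal symbol $q/m$, defined in Section \ref{sdet}.

From \cite{PV} we take the reduction to a determinant built from Dirichlet-to-Neumann maps and the summation over dyadic annuli. There, the remainder is governed by the width of the region that contains the ITE. Here we prove only an \emph{upper} bound for the determinant inside that region. The bound decays fast enough away from the real axis to imply the lower bounds that are needed for counting.

\section{Squares and commutators of Dirichlet-to-Neumann maps.}

Let $h>0$ be small and
\[
z=h^2\lambda,\qquad |z|<10,\qquad \theta=\Im z>0,\qquad y=\theta/h .
\]
All Sobolev norms are semiclassical, and $\Psi^k$ is the usual class of semiclassical pseudodifferential operators of order $k$ on $\Gamma$, see \cite{Zw}. The constants in $\lesssim$ do not depend on $h$ and $z$. An operator is \textit{negligible} if its norm $H^{-l}\to H^l$ is $O(h^\infty)$ for each $l$. We use the \emph{bilinear} pairing $\la f,g\ra=\int_\Gamma fg\,dS$. The transpose $M^t$ and the word ``symmetric'' refer to this pairing.

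Let $\Pi_R$ be the spectral projection of $-h^2\Delta_\Gamma$ for $[0,R]$. Writing $q_j(\cdot,\cdot)$ for the polar form of $q_j$, define
\[
\la Q_jf,g\ra=h^2\int_\Gamma q_j(df,dg)\,dS,\qquad L_j=Q_j-zm_j,\qquad H_j=Q_j-(\Re z)m_j .
\]
The operator $H_j$ is real, elliptic, self-adjoint and uniformly bounded below.

We call a bilinear form \textit{admissible} if it can be written as
\[
b(u,v)=\sum_{|\gamma|,|\gamma'|\le1}\int_{\mathcal O}b_{\gamma\gamma'}\,(h\partial)^\gamma u\,(h\partial)^{\gamma'}v\,dx
\]
with complex coefficients that are bounded in $C^\infty(\overline{\mathcal O})$ uniformly in the parameters. Fix $j$ and an admissible $b$, and consider
\[
a=a_0+\zeta b,\qquad a_0(u,v)=\int_{\mathcal O}(h^2A_j\nabla u\cdot\nabla v-zn_juv)\,dx,\qquad \zeta\in\mathbb C,\ |\zeta|\le c\theta .
\]
Put $\eta=i+\theta/20$. If $c$ is small enough, then
\begin{equation}\label{coer}
\Re\big(\eta\,a(u,\bar u)\big)\gtrsim\theta\|u\|_{H^1}^2 .
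\end{equation}
So the Dirichlet problems for $a$ and for its transpose are uniquely solvable. Their Poisson operators $K,K'$ and the Dirichlet-to-Neumann map $\Lambda$ satisfy
\begin{equation}\label{green}
a(Kf,v)=h\la\Lambda f,v\ra,\qquad a(v,K'g)=h\la v,\Lambda^tg\ra,\qquad v\in H^1(\mathcal O).
\end{equation}
For $\zeta=0$ we write $K=K'=K_j(z)$ and $\Lambda=\Lambda_j(z)=h\partial_jK_j(z)$. The operator $\Lambda_j$ is symmetric.

We need one standard fact, the parametrix in the elliptic region. There are $R_0$ and $\widetilde\Lambda\in\Psi^1$ such that, uniformly in $z$ and $\zeta$,
\begin{equation}\label{par}
\theta(\Lambda-\widetilde\Lambda)(1-\Pi_{R_0})\quad\text{and}\quad\theta(1-\Pi_{R_0})(\Lambda-\widetilde\Lambda)\quad\text{are negligible}.
\end{equation}
For $\zeta=0$ the operator $\widetilde\Lambda=\widetilde\Lambda_j(z)$ is holomorphic in $|z|<10$, and for large $|\xi|$ its symbol is
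\begin{equation}\label{symb}
\rho_j+h\rho_j^{(1)}\mod h^2S^{-1},\qquad \rho_j=(q_j-zm_j)^{1/2}.
\end{equation}
Here $\rho_j^{(1)}\in S^0$ is determined modulo $S^{-2}$ by $A_j$ and its first derivatives on $\Gamma$.

The construction is written out for scalar coefficients in \cite[Section 2]{PV}. It uses only that for large $|\xi|$ the principal symbol, as a polynomial in the normal frequency, has one root in each half-plane. One solves the equation in the normal variable term by term, removes the negligible error by (\ref{coer}) at the cost of a factor $\theta^{-1}$, and does the same for the transposed form. The claim about $\rho_j^{(1)}$ holds because this term is invariant under $(\xi,z)\mapsto(\tau\xi,\tau^2z)$, involves only first derivatives of the coefficients, and does not involve $n_j$ at $z=0$.

Let $y\ge1$. Suppose that $M$ is $\Lambda$, a pseudodifferential operator, a polynomially bounded function of $H_j$, or a product of these. By (\ref{par}) and the functional calculus, for each $R$ there is $R'$ such that
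\begin{equation}\label{loc}
(1-\Pi_{R'})M\Pi_R\quad\text{and}\quad\Pi_RM(1-\Pi_{R'})\quad\text{are negligible}.
\end{equation}
Either projection may be replaced here by the corresponding projection $1_{(-\infty,\,\cdot\,]}(H_j)$. We write
\[
M=O_c(\varepsilon)\qquad\text{if}\qquad\|\Pi_RM\Pi_R\|\le C_R\,\varepsilon\ \text{ for every fixed }R .
\]
Our bounds $\varepsilon$ always exceed a power of $h$. So (\ref{loc}) allows us to drop one of the two projections, and to multiply $O_c$ estimates.

The starting point is the Rellich identity. Let $\mathfrak a$ be the integrand of $a$, and let $X$ be a real smooth vector field on $\overline{\mathcal O}$. The divergence theorem for $\mathfrak a(u,v)X$ gives
\begin{equation}\label{rel}
\int_\Gamma(X\cdot\nu)\,\mathfrak a(u,v)\,dS=a(Xu,v)+a(u,Xv)+a_X(u,v)
\end{equation}
with an admissible form $a_X$. If $X=A_j\nu$ on $\Gamma$, then on $\Gamma$
\begin{equation}\label{dens}
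(X\cdot\nu)\,\mathfrak a_0(u,v)=(hXu)(hXv)+h^2q_j(du,dv)-zm_juv .
\end{equation}
The use of this identity to compare the square of a Dirichlet-to-Neumann map with a boundary Laplacian goes back to H\"ormander, see \cite{GKLP}; a version for non-symmetric coefficients is in \cite{MM}.

\begin{lemma}\label{l1}
1) $\|\Lambda_jf\|_{L^2}\lesssim(1+y^{-1})\|f\|_{H^1}$.

2) Let $y\ge1$, let $X=A_j\nu$ on $\Gamma$, and let $f,g$ be unit vectors in the range of $\Pi_R$. Then $\|Kf\|_{H^1}+\|K'g\|_{H^1}\lesssim y^{-1/2}$, $\Lambda=O_c(1)$, and
\begin{equation}\label{ric}
\la(\Lambda^2-L_j)f,g\ra=-a_X(Kf,K'g)+O(|\zeta|).
\end{equation}
\end{lemma}

\textbf{Proof.} 1) Let $f$ be smooth and $u=K_jf$. By (\ref{coer}) and (\ref{green}),
\begin{equation}\label{mass}
\|u\|^2_{H^1}\lesssim y^{-1}\|\Lambda_jf\|\,\|f\|.
\end{equation}
Apply (\ref{rel}) and (\ref{dens}) with $v=\bar u$ to the form $a_0+i\theta\int n_juv$, in which $z$ is replaced by $\Re z$. Since $\theta\|Xu\|\lesssim y\|u\|_{H^1}$, we get
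\[
\|\Lambda_jf\|^2+\la H_jf,\bar f\ra=2\|\Lambda_jf\|^2+O\big((1+y)\|u\|_{H^1}^2\big).
\]
Together with (\ref{mass}) this proves 1).

2) By 1) and (\ref{mass}), $\|K_jf\|_{H^1}\lesssim y^{-1/2}$. The function $w=Kf-K_jf\in H^1_0$ satisfies $a(w,\bar w)=-\zeta b(K_jf,\bar w)$, so $\|w\|_{H^1}\lesssim\|K_jf\|_{H^1}$ by (\ref{coer}). The same argument applies to $K'$. Next, (\ref{green}) gives
\begin{equation}\label{var}
h\la(\Lambda-\Lambda_j)f,g\ra=\zeta\, b(Kf,K_jg).
\end{equation}
The right-hand side is $O(\theta/y)=O(h)$, hence $\Lambda=O_c(1)$.

Put $u=Kf$, $v=K'g$. On $\Gamma$ we have $\Lambda f=hXu+O(|\zeta|)(|f|+|h\,df|+|hXu|)$. Therefore $hXu=\Lambda f+O(|\zeta|)$ in $L^2(\Gamma)$, and likewise $hXv=\Lambda^tg+O(|\zeta|)$. Now (\ref{rel}) reads
\[
\la\Lambda f,\Lambda^tg\ra+\la L_jf,g\ra=2\la\Lambda f,\Lambda^tg\ra+a_X(u,v)+O(|\zeta|),
\]
which is (\ref{ric}). \qed

\medskip
The next lemma extracts the square root. With (\ref{ric}) it gives a quantitative version of Vodev's approximation \cite[Theorem 1.1]{V2}. For $r<0$ we put $(r-i0)^{1/2}=-i|r|^{1/2}$.

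\begin{lemma}\label{l2}
Let $h\le\theta\le h^{1/2}$ and $h^{1/4}\le\sigma\le2$. If $\Lambda^2-H_j=O_c(\sigma^2)$, then
\[
\Lambda-(H_j-i0)^{1/2}=O_c(\sigma).
\]
\end{lemma}

\textbf{Proof.} Fix $R>4$, and let $\pi_-$, $\pi_+$ be the spectral projections of $H_j$ for $(-\infty,\sigma^2]$ and $(\sigma^2,R]$.

On the range of $\pi_-$ put $M=-i(2\sigma^2-H_j)^{1/2}$ and $E=\Lambda-M$. There we have
\[
\|M-(H_j-i0)^{1/2}\|\lesssim\sigma,\qquad\|e^{-\tau\eta M}\|\le e^{-\tau\sigma}\quad(\tau\ge0),
\]
\[
\Lambda E+EM=\Lambda^2-H_j+2\sigma^2=O(\sigma^2).
\]
By (\ref{coer}), the form $\eta\la\Lambda f,\bar g\ra$ is coercive on $H^{1/2}(\Gamma)$ for each $h$. Hence $e^{-\tau\eta\Lambda}$ is a contraction semigroup in $L^2(\Gamma)$, and
\[
E=\eta\int_0^\infty e^{-\tau\eta\Lambda}(\Lambda E+EM)e^{-\tau\eta M}\,d\tau=O(\sigma).
\]
So $(\Lambda-(H_j-i0)^{1/2})\pi_-=O(\sigma)$. The same argument for $\Lambda^t$ gives this bound with $\pi_-$ on the left.

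It remains to estimate $\la(\Lambda-H_j^{1/2})f,g\ra$ for unit vectors $f,g$ in the range of $\pi_+$. Near $\Gamma$ use the coordinates $x=x'-sA_j(x')\nu(x')$, where $x'\in\Gamma$ and $s\ge0$. The Jacobian at $s=0$ is $\nu\cdot A_j\nu$. By (\ref{dens}), the coefficients of $a$ differ by $O(s+\theta)$ from those of the form
\[
\int\big(\la h\partial_su,h\partial_sv\ra+\la H_ju,v\ra\big)\,ds .
\]
Let $u_0$ and $v_0$ be $e^{-sH_j^{1/2}/h}f$ and $e^{-sH_j^{1/2}/h}g$, multiplied by a fixed cutoff in $s$ that equals 1 near $s=0$. These functions and their semiclassical gradients are $O(e^{-s\sigma/h})$ in $L^2(\Gamma)$. Put $p=(h/\sigma+\theta)(h/\sigma)^{1/2}$. Integration by parts in $s$ gives
\begin{equation}\label{qm}
|a(u_0,w)-h\la H_j^{1/2}f,w\ra|+|a(w,v_0)-h\la w,H_j^{1/2}g\ra|\lesssim p\,\|w\|_{H^1},\qquad w\in H^1(\mathcal O).
\end{equation}
Since $K'g-v_0\in H^1_0$, the bounds (\ref{coer}) and (\ref{qm}) imply $\|K'g-v_0\|_{H^1}\lesssim p/\theta$. Also $\|v_0\|_{H^1}\lesssim(h/\sigma)^{1/2}\le p/\theta$. Taking $w=K'g$ in (\ref{qm}), we obtain
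\[
|\la(\Lambda-H_j^{1/2})f,g\ra|\lesssim\frac{p^2}{h\theta}\lesssim\frac{h^2}{\theta\sigma^3}+\frac\theta\sigma\le2\sigma,
\]
because $h\le\theta\le\sigma^2$ and $h\le\sigma^4$. \qed

\medskip
Lemma \ref{l1} gives $\Lambda_j^2-L_j=O_c(y^{-1})$. This just fails to be enough: Section \ref{scount} requires decay faster than $y^{-1}$. The parameter $\zeta$ provides the gain.

\begin{proposition}\label{p1}
If $h\le\theta\le h^{1/2}$, then
\[
\Lambda_j^2-L_j=O_c(y^{-3/2}),\qquad[\Lambda_1,\Lambda_2]=O_c\big(y^{-9/8}+h^{1/8}y^{-3/4}\big).
\]
\end{proposition}

\textbf{Proof.} In this range $\theta\le h^{1/2}\le y^{-1}$. By Lemma \ref{l1}, $\Lambda^2-H_j=O_c(y^{-1})$ for all $|\zeta|\le c\theta$. Lemma \ref{l2} then gives $\Lambda-(H_j-i0)^{1/2}=O_c(y^{-1/2})$. The operator $\Lambda$ is holomorphic in $\zeta$, and $H_j$ does not depend on $\zeta$. By (\ref{var}) and Cauchy's inequality,
\begin{equation}\label{gain}
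|b(K_jf,K_jg)|=h\,\big|\partial_\zeta\la\Lambda f,g\ra|_{\zeta=0}\big|\lesssim\frac h\theta\,y^{-1/2}=y^{-3/2}
\end{equation}
for \emph{every} admissible $b$ and all unit vectors $f,g$ in the range of $\Pi_R$. The first claim follows from (\ref{gain}) and (\ref{ric}) with $\zeta=0$. A second application of Lemma \ref{l2} gives
\begin{equation}\label{sqrt}
\Lambda_j-(H_j-i0)^{1/2}=O_c(\sigma),\qquad\text{where from now on }\sigma^2=y^{-3/2}+h^{1/2}.
\end{equation}

Let $\zeta=0$, $u=K_jf$, $v=K_jg$. For $X$ tangent to $\Gamma$, identity (\ref{rel}) becomes
\[
\la[\Lambda_j,hX]f,g\ra=-a_X(u,v)+O(h).
\]
For a smooth function $\varphi$, (\ref{green}) gives
\[
\la[\varphi,\Lambda_j]f,g\ra=h^{-1}\big(a_0(u,\varphi v)-a_0(\varphi u,v)\big)=\int_{\mathcal O}A_j\nabla\varphi\cdot(v\,h\nabla u-u\,h\nabla v)\,dx .
\]
By (\ref{gain}), both commutators are $O_c(y^{-3/2})$. Each $H_k$ is a finite sum of products of operators of the types $\varphi$ and $hX$. Hence
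\begin{equation}\label{HL}
[H_k,\Lambda_j]=O_c(y^{-3/2}),\qquad j,k=1,2.
\end{equation}

Fix $R$. Take $\chi\in C_0^\infty(\mathbb R)$ equal to 1 on a sufficiently long interval centered at 0, and put $\widehat\Lambda_j=\Lambda_j\chi(H_j)$. By (\ref{loc}), the operator $\Pi_R([\Lambda_1,\Lambda_2]-[\widehat\Lambda_1,\widehat\Lambda_2])\Pi_R$ is negligible. For $0<\rho\le2$ let $F_\rho(r)=\chi(r)(r-i\rho^2)^{1/2}$, and let $F_0$ be the limit as $\rho\to0$. Then, for any smoothing operator $E$,
\begin{equation}\label{F}
\sup|F_\rho-F_0|\lesssim\rho,\qquad\|[F_\rho(H_k),E]\|\lesssim\rho^{-1}\|[H_k,E]\|.
\end{equation}
Indeed, $(r-i\rho^2)^{-1/2}=C\int_0^\infty\tau^{-1/2}e^{-i\tau r-\tau\rho^2}d\tau$. So the Fourier transform of $F_\rho'$ has $L^1$ norm $O(\rho^{-1})$, and it remains to use $\|[e^{i\tau H_k},E]\|\le|\tau|\,\|[H_k,E]\|$.

Write $\widehat\Lambda_j=M_j+E_j$ with $M_j=F_\sigma(H_j)$. By (\ref{sqrt}), $\|E_j\|\lesssim\sigma$. In $[H_k,M_j]$ we may, up to a negligible error, replace $H_k$ by a smooth frequency truncation of it, whose commutator with $H_j$ is $O(h)$. Two applications of (\ref{F}) then give
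\[
\|[H_k,M_j]\|\lesssim h/\sigma\le h^{3/4}\le y^{-3/2},\qquad\|[M_1,M_2]\|\lesssim h/\sigma^2\le\sigma^2 .
\]
Using also (\ref{HL}) and $[H_k,\chi(H_j)]=O(h)$, we get $\|[H_k,E_j]\|\lesssim y^{-3/2}$. Comparing $M_k$ with $F_\rho(H_k)$, where $\rho=\sigma^{-1/2}y^{-3/4}\le1$, we find
\[
\|[M_k,E_j]\|\lesssim(\sigma+\rho)\sigma+\rho^{-1}y^{-3/2}\lesssim\sigma^2+\sigma^{1/2}y^{-3/4}.
\]
Finally $\|[E_1,E_2]\|\lesssim\sigma^2$. Since $1\le y\le h^{-1/2}$, we have $\sigma^2+\sigma^{1/2}y^{-3/4}\lesssim y^{-9/8}+h^{1/8}y^{-3/4}$. \qed

\section{The determinant.}\label{sdet}

From now on $z$ lies in the annulus $\Omega=\{1/4<|z|<4\}$, and $\theta=|\Im z|$, $y=\theta/h$. We give the estimates for $\Im z>0$. The lower half-plane is treated in the same way, since $\Lambda_j(\bar z)$ is the complex conjugate of $\Lambda_j(z)$. Put
\[
T=\Lambda_1-\Lambda_2,\qquad S=\Lambda_1+\Lambda_2,\qquad L=L_1-L_2 .
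\]
The operator $T$ corresponds to $\mathcal A$, and $S$ to $\mathcal A_0$. Their product is close to $L$:
\begin{equation}\label{ST}
ST-L=-[\Lambda_1,\Lambda_2]+(\Lambda_1^2-L_1)-(\Lambda_2^2-L_2).
\end{equation}

Let $J=\operatorname{sgn}m$, a locally constant function. Define the $h$-independent operator $B$ by
\[
L=J|m|^{1/2}(h^2B-z)|m|^{1/2}.
\]
It is real and self-adjoint. In case (a) it is elliptic with principal symbol $q/m$, and in case (b) it is zero. By \cite{Hor}, the number of eigenvalues of $\pm B$ in $(0,t]$ is
\begin{equation}\label{weylB}
N_B^\pm(t)=\beta^\pm t^{(d-1)/2}+O(t^{(d-2)/2}).
\end{equation}
So in case (a), a disc centered in $\Omega$ with radius $r\in[h,C]$ contains $O(rh^{1-d})$ eigenvalues of $h^2B$. Consequently the singular numbers of $L^{-1}$ satisfy
\begin{equation}\label{sL}
s_k(L^{-1})\lesssim(1+y^{-1})\big(\theta+\min(1,kh^{d-1})\big)^{-1}.
\end{equation}
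In case (b), $L^{-1}$ is uniformly bounded, so (\ref{sL}) is trivial if $s_k$ denotes the approximation numbers.

Form $\widetilde S,\widetilde T$ from the operators $\widetilde\Lambda_j$. By (\ref{symb}), for large $|\xi|$ the operator $\widetilde S\widetilde T-L$ is in $h\Psi^2$ in case (a). In case (b) it is in $h\Psi^0$, because the symbol of $\widetilde T$ is then $\rho_1-\rho_2\in S^{-1}$ modulo $hS^{-1}$. In the same region $L$ is elliptic, of order 2 and 0 respectively. Composing with a high-frequency cutoff and a parametrix of $L$, we obtain $V(z)\in h\Psi^0$, holomorphic in $\Omega$, such that $\widetilde S\widetilde T-(1+V)L$ is microlocalized in a fixed compact set. Put
\[
W=(1+V)^{-1}ST-L .
\]
By (\ref{par}) and Lemma \ref{l1}, there is a fixed $R$ such that, with $\Pi=\Pi_R$,
\begin{equation}\label{W}
\|W\|\lesssim(1+y^{-1})^2,\qquad(1+y^{-1})^{-2}(W-\Pi W\Pi)\ \text{ is negligible}.
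\end{equation}
Moreover, $\Pi W\Pi=\Pi(ST-L)\Pi+O(h)$ for $y\ge1$. The family $WL^{-1}$ is of trace class. It is meromorphic in $\Omega$, with real poles and singular parts of finite rank. We define
\[
D(z)=\det(1+WL^{-1})=\det\big((1+V)^{-1}STL^{-1}\big),\qquad U(z)=h^{d-1}\log|D(z)| .
\]

\begin{proposition}\label{p2}
There are $C_0\ge1$ and $c>0$ such that the following holds for small $h$ and $z\in\Omega$.

1) If $0<y\le1$, then $U\lesssim y^{-3/4}$.

2) For each fixed $C_1$, if $0<\theta\le C_1h^{1/2}$, then $U\lesssim y^{-9/8}+h^{1/8}y^{-3/4}$.

3) If $\theta\ge C_0h^{1/2}$, then $1+WL^{-1}$ is invertible and $|U|\lesssim h^c$. If in addition $\theta\le1/|\log h|$, then $|U|\lesssim h^{1/2}$.
\end{proposition}

\textbf{Proof.} We use the following inequalities for trace class $Z$, see \cite[Chapter IV]{GK}. Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms.
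\begin{equation}\label{detin}
\log|\det(1+Z)|\le\sum_k\log(1+s_k(Z)),\qquad\log|\det(1+Z)|\le\Re\tr Z+\tfrac12\|Z\|_2^2 .
\end{equation}

Let $y\le1$. By (\ref{W}), $s_k(W)\lesssim y^{-2}(1+kh^{d-1})^{-8}$. With (\ref{sL}) this gives
\[
\sum_k s_k(WL^{-1})^{1/4}\lesssim y^{-3/4}h^{1-d}.
\]
Since $\log(1+s)\lesssim s^{1/4}$, we obtain 1), and also 2) for $y\le1$.

Let $y\ge1$. For $\theta\le h^{1/2}$ put $\varepsilon=y^{-9/8}+h^{1/8}y^{-3/4}$. For $\theta>h^{1/2}$ put $\varepsilon=h^{(1-\omega(z))/2}$, where $\omega(z)$ is the harmonic measure of the circular arc in the half-disc $\{\Im z>h^{1/2},\ |z-ih^{1/2}|<8\}$. In $\Omega$ we have $\omega\le\min(C\theta,1-2c)$ for some $c>0$. Thus $h^{1/2}\le\varepsilon\le2$ always, and
\begin{equation}\label{eps}
\varepsilon\le h^c\ \text{ if }\theta>h^{1/2},\qquad\varepsilon\lesssim h^{1/2}\ \text{ if }h^{1/2}<\theta\le1/|\log h| .
\end{equation}
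We claim that, up to a negligible operator,
\begin{equation}\label{split}
W=W_1+W_2,\qquad W_k=\Pi W_k\Pi,\qquad W_1^t=-W_1,\qquad\|W_1\|\lesssim\varepsilon,\qquad\|W_2\|\lesssim\varepsilon^{4/3}.
\end{equation}
Take $W_1=-\Pi[\Lambda_1,\Lambda_2]\Pi$. For $\theta\le h^{1/2}$ the claim follows from (\ref{ST}) and Proposition \ref{p1}. In the half-disc, $W_1$ and $\Pi(\Lambda_j^2-L_j)\Pi$ are holomorphic and uniformly bounded. On its diameter they are $O(h^{1/2})$ and $O(h^{3/4})$. By the two-constants theorem they are $O(\varepsilon)$ and $O(\varepsilon^{3/2})$ inside, which proves the claim.

Now let $\mathcal G$ be any symmetric operator with $s_k(\mathcal G)\lesssim(\varepsilon+\min(1,kh^{d-1}))^{-1}$. The rank of $\Pi$ is $O(h^{1-d})$, so
\[
\|\Pi\mathcal G\|_1\lesssim h^{1-d}\log(2+1/\varepsilon),\qquad\|\Pi\mathcal G\|_2^2\lesssim h^{1-d}/\varepsilon .
\]
Moreover $\tr W_1\mathcal G=0$, since $W_1$ is antisymmetric. Hence (\ref{split}) gives
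\begin{equation}\label{tr}
|\tr W\mathcal G|+\|W\mathcal G\|_2^2\lesssim\varepsilon h^{1-d}.
\end{equation}

To prove 2) we move the eigenvalues of $h^2B$ away from $z$ by a finite rank perturbation, a device familiar from \cite{MaMa}. In case (b) let $L_\varepsilon=L$. In case (a) let
\[
L_\varepsilon=J|m|^{1/2}\big(h^2B-z-i\varepsilon\,1_{[-\varepsilon,\varepsilon]}(h^2B-\Re z)\big)|m|^{1/2}.
\]
Then (\ref{tr}) applies to $\mathcal G=L_\varepsilon^{-1}$, and $(L-L_\varepsilon)L_\varepsilon^{-1}$ has norm $O(1)$ and rank $O(\varepsilon h^{1-d})$. Write
\[
D=\det\big(1+(W+L-L_\varepsilon)L_\varepsilon^{-1}\big)\,\det(L_\varepsilon L^{-1}).
\]
By (\ref{detin}) and (\ref{tr}), the modulus of the first factor is at most $\exp(C\varepsilon h^{1-d})$. By (\ref{detin}) and (\ref{sL}),
\[
\log|\det(L_\varepsilon L^{-1})|\le\sum_{k\le C\varepsilon h^{1-d}}\log\Big(1+\frac{C\varepsilon}{kh^{d-1}}\Big)\lesssim\varepsilon h^{1-d}.
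\]
So $U\lesssim\varepsilon$, and 2) follows in view of (\ref{eps}).

Finally, let $\theta\ge C_0h^{1/2}$ with $C_0$ large. By (\ref{eps}), $\varepsilon/\theta$ is small, so $Z=WL^{-1}$ has norm at most $1/2$. Then $|\log\det(1+Z)-\tr Z|\le\|Z\|_2^2$. Now (\ref{tr}) with $\mathcal G=L^{-1}$ gives $|U|\lesssim\varepsilon$, which proves 3). \qed

\medskip
\textbf{Proof of Theorem \ref{main}, part 1).} The elliptic operator $S$ is invertible for non-real $z$ by (\ref{coer}). By Proposition \ref{p2} and the meromorphic Fredholm theorem,
\[
T^{-1}=L^{-1}(1+WL^{-1})^{-1}(1+V)^{-1}S
\]
is meromorphic in $\Omega$ with singular parts of finite rank, and it has no poles with $\theta\ge C_0h^{1/2}$. It maps $H^{1/2}(\Gamma)$ into $H^{3/2}(\Gamma)$ in case (a), and into $H^{-1/2}(\Gamma)$ in case (b).

Recall that $K_j:H^{-1/2}(\Gamma)\to L^2(\mathcal O)$ is bounded. Put
\[
\mathcal Kf=(K_1f,K_2f),\qquad\mathcal K^\sharp(v_1,v_2)=h^{-1}(K_1^tn_1v_1-K_2^tn_2v_2).
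\]
By Green's formula, the solution of $(h^2P_j-z)w=v$, $w|_\Gamma=0$, satisfies $h\partial_jw=-h^{-1}K_j^tn_jv$. This yields
\begin{equation}\label{krein}
(h^2\mathcal A-z)^{-1}=(h^2G-z)^{-1}+\mathcal KT^{-1}\mathcal K^\sharp,\qquad\partial_zT=-\mathcal K^\sharp\mathcal K .
\end{equation}
So the resolvent is meromorphic in $\Omega$ with residues of finite rank, and its poles have $\theta<C_0h^{1/2}$. Taking $h=|\lambda|^{-1/2}$ proves part 1). \qed

\medskip
Let $\mu_{\mathcal A},\mu_{\mathcal A_0},\mu_G,\mu_B$ be the counting measures of the eigenvalues of $h^2\mathcal A$, $h^2\mathcal A_0$, $h^2G$, $h^2B$ in $\Omega$.

\begin{proposition}\label{p3}
In $\Omega$ we have $\Delta U=2\pi h^{d-1}\mu$, where $\mu=\mu_{\mathcal A}+\mu_{\mathcal A_0}-2\mu_G-\mu_B$.
\end{proposition}

\textbf{Proof.} Let $M(z)$ be a Fredholm family such that $M$ and $M^{-1}$ are meromorphic with singular parts of finite rank. Put $\operatorname{ind}_{z_0}M=\tr\operatorname{Res}_{z_0}M^{-1}\partial_zM$. By \cite{GS}, traces of such residues are invariant under cyclic permutation of the factors, the index is additive under products, and it equals the order of $\det M$ at $z_0$ if $M-1$ is of trace class.

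Taking the trace of the residue in (\ref{krein}), as in \cite[Corollary 3.2]{PV}, we get $\operatorname{ind}_{z_0}T=(\mu_{\mathcal A}-\mu_G)(\{z_0\})$. Formula (\ref{krein}) also holds for $\mathcal A_0$ and $S$, with a plus sign in $\mathcal K^\sharp$. So $\operatorname{ind}_{z_0}S=(\mu_{\mathcal A_0}-\mu_G)(\{z_0\})$. Finally, $\operatorname{ind}_{z_0}L=\mu_B(\{z_0\})$ and $1+V$ is invertible. Thus $\mu$ is the divisor of $D$. \qed

\section{Counting the zeros.}\label{scount}

The following lemma carries a lower bound at the single height $Y$ down to bounded heights without any loss. It belongs to the circle of Matsaev-type results, in which an upper bound for a subharmonic function implies a lower bound; see \cite{FG} and the references there.

\begin{lemma}\label{l3}
Let $Y\ge10^3$, and let $v$ be subharmonic in $\{|w|<10Y,\ y=\Im w>0\}$. Suppose that
\[
v(w)\le y^{-9/8}+Y^{-1/4}y^{-3/4},\qquad v(iY)\ge-1/Y .
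\]
Put $\Sigma_r=\{r/4\le|w|\le4r,\ |\Re w|\le3\Im w\}$. Then, with an absolute constant $C$,
\[
\iint_{\Sigma_r}|v|\le Cr,\qquad 8\le r\le Y/100 .
\]
\end{lemma}

\textbf{Proof.} Let $\ell=\log Y+2$ and $\delta=1/24$. On the rectangle $s=a+ib$, $0\le a\le\ell$, $|b|\le\pi/2$, define
\[
\Phi(s)=s+\tfrac1{100}\big(e^{-\delta s}-e^{\delta(s-\ell)}\big),\qquad w(s)=ie^{\Phi(s)},\qquad\psi(a)=e^{-\delta a}+e^{\delta(a-\ell)} .
\]
Both $|\Phi(s)-s|$ and $|\Phi'(s)-1|$ are at most $1/50$, so $\Phi$ is univalent. Since $\Im\Phi=b-\frac1{100}\psi(a)\sin\delta b$, the point $w(s)$ lies in the half-disc and $\Im w(s)\gtrsim e^a\psi(a)$. Using $e^{-a/8}\le\psi^3$ and $e^{(a-\ell)/4}\le\psi^6$, we get
\[
v(w(s))\lesssim e^{-a}\big(e^{-a/8}\psi^{-9/8}+e^{(a-\ell)/4}\psi^{-3/4}\big)\lesssim e^{-a}\psi(a).
\]
The functions $2\cos b-\cos((1+\delta)b)$ and $\cos((1-\delta)b)$ are strictly positive for $|b|\le\pi/2$. Hence, for large $C$, the positive harmonic function
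\[
\Theta(s)=C\,\Re\big(2e^{-s}-e^{-(1+\delta)s}+e^{-\delta\ell}e^{-(1-\delta)s}\big)
\]
satisfies $v(w(s))\le\Theta(s)\lesssim e^{-a}$. So $p(s)=\Theta(s)-v(w(s))$ is nonnegative and superharmonic. Let $s_0$ be the real point with $w(s_0)=iY$. Then $|\ell-s_0-2|\le1/50$ and $p(s_0)\lesssim e^{-s_0}$.

Let $0<a\le s_0-2$. The harmonic measure of the rectangle $(a,\ell)\times(-\pi/2,\pi/2)$ at $s_0$ has on the left side the density
\[
\frac2\pi\sum_{k\ \mathrm{odd}}\frac{\sinh k(\ell-s_0)}{\sinh k(\ell-a)}\cos kb\ \gtrsim\ e^{a-s_0}\cos b .
\]
Indeed, the first term of the sum is at least $0.9\,e^{a-s_0}\cos b$, and the term with index $k$ is at most $ke^{k(a-s_0)}\cos b$ in modulus. It follows that
\[
\int_{-\pi/2}^{\pi/2}p(a+ib)\cos b\,db\lesssim e^{s_0-a}p(s_0)\lesssim e^{-a}.
\]
The same bound holds for $|v(w(s))|\le p+\Theta$. The set $\Sigma_r$ lies in the image of $\{|a-\log r|\le3/2,\ |b|\le1.3\}$, where $0<a\le s_0-2$ and $|w'(s)|\lesssim r$. Integration in $a$ completes the proof. \qed

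\medskip
\textbf{Proof of Theorem \ref{main}, part 2).} Let $x_0$ be real, $1/2\le|x_0|\le3$, and put $v(w)=U(x_0+hw)$. By Proposition \ref{p2}, Lemma \ref{l3} applies to a fixed multiple of $v$, with $Y=200C_0h^{-1/2}$. Thus, uniformly in $x_0$,
\begin{equation}\label{cone}
\iint_{\Sigma_r}|v|\lesssim r,\qquad8\le r\le2C_0h^{-1/2}.
\end{equation}
The same holds for the reflection of $\Sigma_r$ in the real axis.

Next we treat a bounded disc. By Proposition \ref{p3}, (\ref{weyl0}) and (\ref{weylB}), the function $D(x_0+hw)$ has $O(h^{1-d})$ poles $w_k$ in $|w|<400$. In this disc the function
\[
v_1(w)=v(w)+h^{d-1}\sum_k\log|w-w_k|
\]
is subharmonic, and $v_1-v$ is bounded above and bounded in $L^1$. By Proposition \ref{p2}, $v_1\lesssim1+|\Im w|^{-3/4}$. This majorant is integrable, so the mean value inequality gives $v_1\le C$ for $|w|\le300$. By (\ref{cone}) with $r=8$, there is a point of $\Sigma_8$ where $v_1\ge-C$. The mean value inequality on the disc of radius 200 about that point bounds $v_1$ in $L^1$. Therefore
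\begin{equation}\label{disc}
\iint_{|w|\le100}|v|\lesssim1 .
\end{equation}

Let $\varrho=(h^2+\theta^2)^{1/2}$ and $\mathcal C(x_0)=\{z:\ |\Re z-x_0|\le\varrho,\ \theta\le1/4\}$, where $|x_0|=1$ or $2$. In the variable $w$, this set is covered by the disc $|w|\le8$, by the sets
\[
\Sigma_r'=\{r\le|w|\le2r,\ |\Re w|\le2|\Im w|\},\qquad r=8,16,\ldots,\quad r\le2C_0h^{-1/2},
\]
and by the region $\theta\ge C_0h^{1/2}$. From (\ref{cone}), (\ref{disc}) and Proposition \ref{p2} we obtain
\begin{equation}\label{int}
\iint_{\mathcal C(x_0)}\frac{|U|}{\varrho^2}\lesssim1+\sum_{r=8,16,\dots}r^{-1}+h^c|\log h|\lesssim1 .
\end{equation}

We also claim that
\begin{equation}\label{cnt}
(\mu_{\mathcal A}+\mu_{\mathcal A_0}+\mu_G+\mu_B)(\mathcal C(x_0))\lesssim h^{1-d}.
\end{equation}
The last three measures are carried by the real axis. By (\ref{weyl0}) and (\ref{weylB}), their mass in $|w|\le100$ is $O(h^{1-d})$. Test Proposition \ref{p3} against a nonnegative function that equals 1 for $|w|\le8$ and is supported in $|w|\le100$. By (\ref{disc}), this gives $\mu_{\mathcal A}(|w|\le8)\lesssim h^{1-d}$. Off the real axis $\mu=\mu_{\mathcal A}$. Testing against a cutoff of $\Sigma_r'$ whose Laplacian in $w$ is $O(r^{-2})$, we get $\mu_{\mathcal A}(\Sigma_r')\lesssim h^{1-d}/r$ from (\ref{cone}). Summation over $r$ proves (\ref{cnt}), because there are no ITE with $\theta\ge C_0h^{1/2}$.

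Take a smooth function $\chi_0$ equal to 0 on $(-\infty,-1]$ and to 1 on $[1,\infty)$. Take $\chi_1\in C_0^\infty(-1/4,1/4)$ equal to 1 on $[-1/8,1/8]$. Put
\[
\varphi(z)=\chi_0\Big(\frac{\Re z-1}{\varrho}\Big)\,\chi_0\Big(\frac{2-\Re z}{\varrho}\Big)\,\chi_1(\Im z).
\]
On $\mathcal C(1)\cup\mathcal C(2)$ we have $|\Delta\varphi|\lesssim\varrho^{-2}$. Elsewhere $\Delta\varphi$ is bounded, and it vanishes for $\theta<1/8$. By (\ref{int}) and Propositions \ref{p2} and \ref{p3},
\[
\int\varphi\,d\mu=\frac{h^{1-d}}{2\pi}\iint U\Delta\varphi=O(h^{1-d}).
\]
At the points of $\operatorname{supp}\mu$ outside $\mathcal C(1)\cup\mathcal C(2)$, the function $\varphi$ equals the indicator of $\{1<|z|\le2,\ \Re z>0\}$. By (\ref{cnt}), the $\mu$-measure of this set is therefore $O(h^{1-d})$. Using $\varphi(-z)$, we get the same bound in the left half-plane. With $t=h^{-2}$, formulas (\ref{weyl0}) and (\ref{weylB}) now give
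\begin{gather*}
N^+(2t)-N^+(t)=\alpha\big((2t)^{d/2}-t^{d/2}\big)+O(t^{(d-1)/2}),\\
N^-(2t)-N^-(t)=O(t^{(d-1)/2}).
\end{gather*}
Add these relations for $t/2,t/4,\dots$. The errors form a geometric series because $d\ge2$. Hence $N^+(t)-\alpha t^{d/2}$ and $N^-(t)$ are both $O(t^{(d-1)/2})$. \qed

\section{The second term.}

Let $|F(t)|\lesssim1+t^{(d-1)/2}$ for $t>0$. We say that $F$ \textit{has mean} $\gamma$ if
\[
F_t(s)=t^{-(d-1)/2}F(ts)\longrightarrow\gamma s^{(d-1)/2},\qquad t\to\infty,
\]
as distributions on $(0,\infty)$. We have $|F_t(s)|\lesssim t^{-(d-1)/2}+s^{(d-1)/2}$. So the convergence then holds against every function that is integrable with the weight $1+s^{(d-1)/2}$. The same bound shows that the family $F_t$ is weakly precompact and that its limit points are $O(s^{(d-1)/2})$. To find the mean, it is therefore enough to find the limit of the derivatives of $F_t$, or of their Laplace or generalized Stieltjes transforms.

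\medskip
\textbf{Proof of Theorem \ref{main}, part 3), and of Theorem \ref{riesz}.} Cover the part $\theta\le C_0h^{1/2}$ of the annulus $1\le|z|\le2$ by $O(1/h)$ discs as in (\ref{disc}) and, for each dyadic $r$, by $O(1/(rh))$ sets as in (\ref{cone}). With Proposition \ref{p2} this gives
\[
\iint_{1\le|z|\le2}|U|\lesssim h|\log h|+h^c\longrightarrow0 .
\]
Let $f\in C_0^\infty(1,2)$. Testing Proposition \ref{p3} against $f(|z|)\chi_1(\Im z)$ in each of the half-planes $\pm\Re z>0$, we get
\[
h^{d-1}\int_{\pm\Re z>0}f(|z|)\,d\mu\longrightarrow0 .
\]
By scaling and a partition of unity, the functions
\begin{equation}\label{mean0}
N^++N_{\mathcal A_0}-2N_G-N_B^+\qquad\text{and}\qquad N^--N_B^-
\end{equation}
have mean 0. So $N^-$ has mean $\beta^-$. Since $N^-$ is monotone, this proves part 3).

The first two terms of the Dirichlet heat trace of an operator of Laplace type are known \cite{BG}. In our notation they give, as $\tau\to0$,
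\[
\int_0^\infty e^{-\tau t}\big(N_G(t)-\alpha t^{d/2}\big)\,dt\sim-\frac{\beta_1+\beta_2}4\int_0^\infty e^{-\tau t}t^{(d-1)/2}\,dt .
\]
Here we used that the metric defined by $P_j$ induces on $\Gamma$ the dual metric $q_j/m_j$. Thus $N_G-\alpha t^{d/2}$ has mean $-(\beta_1+\beta_2)/4$.

It remains to find the mean of $F=N_{\mathcal A_0}-N_G$. Fix $z<0$. Differentiate the analogue of (\ref{krein}) for $\mathcal A_0$ $d$ times in $z$. Every term of $\partial_z^d(\mathcal KS^{-1}\mathcal K^\sharp)$ has order $-2-2d$ and so is of trace class. Cyclicity of the trace gives
\[
(d+1)!\int_0^\infty\frac{F(s/h^2)}{(s-z)^{d+2}}\,ds=-\tr\partial_z^d(S^{-1}\partial_zS).
\]
For $z<0$ the whole of $T^*\Gamma$ is the elliptic region. Hence $S\in\Psi^1$ is elliptic with principal symbol $\rho_1+\rho_2$, and $\partial_z^kS\in\Psi^{1-2k}$. The right-hand side, multiplied by $h^{d-1}$, therefore tends to
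\[
-(2\pi)^{1-d}\int_{T^*\Gamma}\partial_z^{d+1}\log(\rho_1+\rho_2)\,dx\,d\xi .
\]
The function $\log(\rho_1+\rho_2)$ is holomorphic in $z\notin[0,\infty)$, and its imaginary part at $z=s\pm i0$ is $\mp\pi\phi(s,x,\xi)$. By Cauchy's formula and the homogeneity of $\phi$, the last expression equals
\[
\frac{(d+1)!}{(2\pi)^{d-1}}\int_{T^*\Gamma}\int_0^\infty\frac{\phi(s,x,\xi)}{(s-z)^{d+2}}\,ds\,dx\,d\xi=(d+1)!\int_0^\infty\frac{\beta_0s^{(d-1)/2}}{(s-z)^{d+2}}\,ds .
\]
So $F$ has mean $\beta_0$.

By (\ref{mean0}), $N^+-\alpha t^{d/2}$ has the same mean as $N_B^+-F+(N_G-\alpha t^{d/2})$, and this mean is $\beta$. Theorem \ref{riesz} follows, because
\[
\int_0^t\Big(1-\frac st\Big)^\kappa dN^+(s)=\kappa\int_0^1(1-s)^{\kappa-1}N^+(ts)\,ds
\]
and $(1-s)^{\kappa-1}$ is integrable on $(0,1)$. \qed

\end{document}
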